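\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm:main}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exampleth}[theorem]{Example}
\newenvironment{example}{\begin{exampleth}}{\hfill $\diamond$\end{exampleth}}

\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
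\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\puis}{\{\!\{t\}\!\}}

\begin{document}
\title[Positively Hyperbolic Varieties and Non-Crossing Partitions]
{Positively Hyperbolic Varieties, Arguments,\\ and Non-Crossing Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety of codimension $c$ is positively hyperbolic if the nonzero imaginary parts
of its points avoid all positive linear subspaces of dimension $c$.
Rinc\'on, Vinzant, and Yu proved that each maximal face of the tropicalization of such
a variety is parallel to the span of $0/{\pm1}$ vectors with disjoint, non-crossing
supports. We give a short proof of this theorem. It uses no toric degenerations,
tangent spaces, or positroids. Automorphisms of the field of Hahn series let us rotate
the coordinates of a point of the variety in any direction parallel to the face, and
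the theorem then follows from the sign changes of the sine function.
\end{abstract}

\maketitle

\section{Introduction}

The location of the zeros of a polynomial can strongly restrict which monomials occur
in it. A polynomial $f\in\C[x_1,\dots,x_n]$ is \emph{stable} if it has no zero whose
coordinates all have positive imaginary part. Choe, Oxley, Sokal, and Wagner proved
that the support of a homogeneous multiaffine stable polynomial is the set of bases of
a matroid~\cite{COSW}. Br\"and\'en extended this to all stable polynomials, whose
supports are jump systems~\cite{Branden1}, and then to the valuations of the
coefficients of stable polynomials over Puiseux series~\cite{Branden2}.

In higher codimension, Shamovich and Vinnikov defined hyperbolicity of a variety with
respect to a linear subspace~\cite{SV}. Requiring it for all subspaces in the positive
Grassmannian gives an analogue of stability, considered by Kummer and
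Vinzant~\cite{KV} and developed by Rinc\'on, Vinzant, and Yu~\cite{RVY} under the name
\emph{positive hyperbolicity}. The part of the Newton polytope is now played by the
tropicalization $\trop(X)$, and the main result of~\cite{RVY} describes the directions
of its maximal faces.

The proof in \cite{RVY}, which is the only earlier one that we know of, first shows
that positive hyperbolicity survives initial degenerations, signed cyclic shifts, and
certain projections. This reduces the problem to toric varieties, and by induction to
stable binomials. The non-crossing condition needs a second chain of results. A theorem
of Kummer and Shamovich on real-fibered morphisms~\cite{KS} is used to pass to tangent
spaces, the matroids of these are shown to be positroids, and the components of a
positroid are non-crossing by a theorem of Ardila, Rinc\'on, and Williams~\cite{ARW}.

In this paper we give a direct proof that needs none of these steps. It relies only on
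three textbook facts about arbitrary varieties and real closed fields, which are listed
in Section~\ref{sec:tropical}.

In Section~\ref{sec:background} we use a Vandermonde matrix to show that, for a
positively hyperbolic variety of dimension $d$, every set of $d+1$ coordinates has a
forbidden pattern of signs of imaginary parts. In Section~\ref{sec:tropical} we show
that the arguments of the coordinates can be moved freely in the directions parallel to
a maximal face of $\trop(X)$. Comparing these two statements gives the theorem.

\begin{thm:main}[Rinc\'on--Vinzant--Yu]
Let $K$ be $\C$ or the field of Puiseux series $\C\puis$, let $X\subset K^n$ be
positively hyperbolic, and let $V$ be the linear subspace parallel to a maximal face of
$\trop(X)$. Then $V$ has a basis of $0/{\pm1}$ vectors whose supports form a
non-crossing partition of a subset of $[n]=\{1,\dots,n\}$. If $X$ is homogeneous, then
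$V$ has a basis of $0/1$ vectors whose supports form a non-crossing partition of $[n]$.
\end{thm:main}

\begin{example}\label{ex:crossing}
For a positively hyperbolic surface $X\subset K^4$, two of the forbidden sign patterns
for $\im(x)$ are $(+,+,+,*)$ and $(+,*,-,-)$, where $*$ is arbitrary. Suppose that a
maximal face of $\trop(X)$ were parallel to the span of $(1,0,1,0)$ and $(0,1,0,1)$.
By Proposition~\ref{prop:arguments}, there would be a $\theta\in\R^4$ such that all of
the vectors
\[
(\theta_1+\alpha,\ \theta_2+\beta,\ \theta_3+\alpha,\ \theta_4+\beta),
\qquad \alpha,\beta\in\R,
\]
occur as the arguments of points of $X$ over a larger field. Choose $\alpha$ so that
$\im(x_1)>0$ and $\im(x_3)\neq0$. If $\im(x_3)>0$, choose $\beta$ so that
$\im(x_2)>0$. Otherwise choose $\beta$ so that $\im(x_4)<0$. Either way we reach a
forbidden pattern, so the crossing partition $\{1,3\}\sqcup\{2,4\}$ cannot occur.
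\end{example}

Several ingredients have precedents. The forbidden patterns are those of
\cite[Lemma~2.8]{RVY}, and Lemma~\ref{lem:vandermonde} also follows from that lemma and
Karp's description of the vectors in positive subspaces~\cite[Lemma~4.1]{Karp}.
Proposition~\ref{prop:arguments} is known in the theory of coamoebas. It follows from
the torus action on initial degenerations, as in the work of Nisse and
Sottile~\cite{NS1,NS2}, together with the lifting theorem~\cite{Payne}, and the same
torus action appears in~\cite{RVY}. We prove it instead with a standard family of
automorphisms of Hahn series (see~\cite{KSe}); compare the changes of section in
\cite[\S1]{NS2}. The use of Tarski's principle to study stability over series fields
goes back at least to~\cite{Branden2}. The main new step is
Proposition~\ref{prop:affine}. Its first half plays the role of the classification of
stable binomials in \cite[Proposition~4.3]{RVY}, and its second half replaces the use
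of tangent spaces and positroids.

\section{Positively hyperbolic varieties}\label{sec:background}

Let $R$ be either $\R$ or the field $\R\puis$ of real Puiseux series, in which a series
is positive if its leading coefficient is. Both fields are real closed. We put
$K=R[i]$, and write $\im(a+ib)=b$ for $a,b\in R^n$. A $c$-dimensional subspace of $R^n$
is \emph{positive} if it is the row span of a $c\times n$ matrix whose maximal minors
are all positive.

\begin{definition}[\cite{RVY}]
Let $X\subset K^n$ be a variety whose irreducible components all have dimension
$d\geq1$, and let $c=n-d$. Then $X$ is {\bf positively hyperbolic} if there is no
$x\in X$ for which $\im(x)$ is a nonzero vector in a positive subspace of
dimension~$c$.
\end{definition}

The theorem is trivial for $X=K^n$, so we assume that $c\geq1$. For $S\subset[n]$ and
$j\in[n]$, let
\[
\sigma_S(j)\ =\ (-1)^{\#\{k\in[n]\setminus S\ :\ k<j\}}.
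\]
We say that a vector $z$ of length $n$ over an ordered field \emph{matches} $S$ if
$\sigma_S(j)z_j>0$ for all $j\in S$. For instance, the two patterns in
Example~\ref{ex:crossing} describe the vectors that match $\{1,2,3\}$ and $\{1,3,4\}$.

\begin{lemma}\label{lem:vandermonde}
If $z\in R^n$ matches a set $S$ of size $d+1$, then $z$ lies in a positive subspace of
dimension $c=n-d$.
\end{lemma}

\begin{proof}
Consider the polynomial of degree $c-1$
\[
g(u)\ =\ \prod_{k\in[n]\setminus S}\Bigl(k-u+\tfrac12\,\sigma_S(k)\sgn(z_k)\Bigr),
\]
where $\sgn(0)=0$. At $u=j\in[n]$, the factors with $k<j$ are negative and those with
$k>j$ are positive, so together they have sign $\sigma_S(j)$. If $j\in S$, there is no
other factor and $\sigma_S(j)=\sgn(z_j)$. If $j\notin S$, the remaining factor has sign
$\sigma_S(j)\sgn(z_j)$. In both cases $\sgn g(j)=\sgn(z_j)$, so we can write
$z_j=\lambda_j\,g(j)$ with $\lambda_j>0$. Thus $z$ lies in the row span of the matrix
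$(\lambda_j\,j^m)_{0\leq m<c,\ j\in[n]}$. Its maximal minors are positive by
Vandermonde's formula.
\end{proof}

A vector that matches a nonempty set is nonzero. Hence every positively hyperbolic
variety $X$ of dimension $d$ has the following property, which is all that we will use:
\begin{equation}\label{eq:star}
\text{for all $x\in X$, the vector $\im(x)$ matches no set of size $d+1$.}\tag{$*$}
\end{equation}

\section{Arguments and Tropicalization}\label{sec:tropical}

Let $\HH=\C((t^\R))$ be the field of Hahn series $y=\sum_{\gamma\in\R}a_\gamma t^\gamma$
with complex coefficients and well-ordered support. It contains $K$ and is
algebraically closed; see \cite[\S2.1]{Payne} for references. For $y\neq0$, the
valuation $\val(y)$ is the smallest exponent in the support, and the \emph{argument} of
$y$ is the argument of its leading coefficient $a_{\val(y)}$. The real Hahn series,
ordered by the sign of the leading coefficient, form a real closed extension of $R$.
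Taking imaginary parts term by term, we see that
\begin{equation}\label{eq:sine}
\text{if $y$ has argument $\phi$ and $\sin\phi\neq0$, then $\im(y)$ has the sign of
$\sin\phi$.}
\end{equation}

Let $X\subset K^n$ be a variety of pure dimension $d$, and let $X(\HH)$ be the set of
solutions of its equations in $\HH^n$. The tropicalization $\trop(X)$ is the set of
$w\in\R^n$ for which the initial ideal of $X$ with respect to $w$ contains no monomial.
We use the following standard facts.

\begin{enumerate}[label=(\Alph*)]
\item\label{it:structure} \emph{Structure theorem} \cite[Theorem~3.3.5]{MS}.
The set $\trop(X)$ is a finite union of $d$-dimensional polyhedra, each defined by
linear inequalities with rational coefficients and constants.
\item\label{it:fundamental} \emph{Fundamental theorem}
\cite[Theorems~3.2.3 and~3.2.4]{MS}. We have
\[
\trop(X)=\{(\val(x_1),\dots,\val(x_n)) : x\in X(\HH)\cap(\HH^*)^n\}.
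\]
\item\label{it:tarski} \emph{Tarski's principle} \cite[Proposition~4.1.1]{BCR}.
If a finite system of polynomial equations and inequalities over $R$ has a solution in
a real closed extension of $R$, then it has a solution in $R$.
\end{enumerate}

By \ref{it:structure}, a maximal face of any polyhedral structure on $\trop(X)$ has
dimension $d$ and has the same affine span as one of these rational polyhedra.

\begin{proposition}\label{prop:arguments}
Let $X\subset K^n$ be any variety of pure dimension $d$, and let $V$ be the linear
subspace parallel to a maximal face $F$ of $\trop(X)$. Then there is a $\theta\in\R^n$
such that every $\phi\in\theta+V$ is the vector of arguments of a point of
$X(\HH)\cap(\HH^*)^n$.
\end{proposition}

\begin{proof}
Choose a point $w^0\in\Q^n$ in the affine span of $F$ and a basis
$u^1,\dots,u^d\in\Q^n$ of $V$. Since countably many hyperplanes cannot cover a nonempty
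open subset of $\R^d$, the face $F$ contains a point
\[
w=w^0+\tau_1u^1+\dots+\tau_du^d
\]
with $1,\tau_1,\dots,\tau_d$ linearly independent over $\Q$. By \ref{it:fundamental},
there is an $x\in X(\HH)$ with $\val(x_j)=w_j$ for all $j$. Let $\theta_j$ be the
argument of $x_j$.

Given $v=\alpha_1u^1+\dots+\alpha_du^d\in V$, choose a $\Q$-linear map $\chi:\R\to\R$
with $\chi(1)=0$ and $\chi(\tau_k)=\alpha_k$ for all $k$. Then $\chi(w_j)=v_j$ for all
$j$. The map
\[
\sum a_\gamma t^\gamma\ \longmapsto\ \sum a_\gamma\, e^{i\chi(\gamma)}\,t^\gamma
\]
is a field automorphism of $\HH$ because $\chi$ is additive, and it fixes $K$ pointwise
because $\chi$ vanishes on $\Q$. It therefore sends $x$ to a point of $X(\HH)$, and the
$j$th coordinate of this point has argument $\theta_j+\chi(w_j)=\theta_j+v_j$.
\end{proof}

\subsection{Affine subspaces of arguments}

We now turn to the combinatorial part of the proof. For $\phi\in\R^n$, write
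$\sin\phi=(\sin\phi_1,\dots,\sin\phi_n)$.

\begin{definition}
Pairwise disjoint subsets $E_1,\dots,E_d$ of $[n]$ form a \emph{non-crossing partition}
of their union if there are no $p<q<r<s$ with $p,r\in E_k$ and $q,s\in E_\ell$ for some
$k\neq\ell$.
\end{definition}

\begin{proposition}\label{prop:affine}
Let $V\subset\R^n$ be a linear subspace of dimension $d$, and let $\theta\in\R^n$.
Suppose that for all $\phi\in\theta+V$, the vector $\sin\phi$ matches no set of size
$d+1$. Then $V$ has a basis of $0/{\pm1}$ vectors whose supports form a non-crossing
partition of a subset of $[n]$.
\end{proposition}

\begin{proof}
Take a $d\times n$ matrix with row span $V$. Among its nonzero maximal minors choose one
of smallest absolute value, say in the columns $B=\{b_1,\dots,b_d\}$. Row reduce so that
these columns form the identity matrix, and call the new rows $v^1,\dots,v^d$. Every
nonzero maximal minor now has absolute value at least $1$. For $j\notin B$, the entry
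$v^k_j$ is, up to sign, the minor in the columns $(B\setminus\{b_k\})\cup\{j\}$. So
\begin{equation}\label{eq:large}
v^k_j=0\quad\text{or}\quad|v^k_j|\geq1.
\end{equation}

Fix $j\notin B$ and let $S=B\cup\{j\}$. On $\theta+V$ the coordinates
$\phi_{b_1},\dots,\phi_{b_d}$ can be chosen freely, and
$\phi_j=\theta_j+\sum_kv^k_j\,(\phi_{b_k}-\theta_{b_k})$. Let $\phi_{b_k}$ range over
$(0,\pi)$ if $\sigma_S(b_k)=1$, and over $(-\pi,0)$ otherwise. Then $\phi_j$ ranges over
an interval of length $\pi\sum_k|v^k_j|$. Since $\sin\phi$ never matches $S$, we have
$\sigma_S(j)\sin\phi_j\leq0$ on this whole interval. The sine takes both signs on any
interval longer than $\pi$, so $\sum_k|v^k_j|\leq1$. By \eqref{eq:large}, column $j$ has
at most one nonzero entry, and such an entry is $\pm1$. Thus $v^1,\dots,v^d$ are
$0/{\pm1}$ vectors with disjoint supports $E_1,\dots,E_d$.

Suppose that two supports cross, say $p<q<r<s$ with $p,r\in E_1$ and $q,s\in E_2$. Let
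$T$ consist of one element from each of $E_3,\dots,E_d$, and consider the two sets of
size $d+1$
\[
T\cup\{p,q,r\}\qquad\text{and}\qquad T\cup\{p,r,s\}.
\]
The second omits exactly one more index between $p$ and $r$ than the first, namely $q$.
So the product $\sigma_S(p)\sigma_S(r)$ is $+1$ when $S$ is one of them and $-1$ when
$S$ is the other. Pick $\phi\in\theta+\R v^1$ with $\sin\phi_p\sin\phi_r\neq0$, and let
$S$ be the set for which $\sigma_S(p)\sigma_S(r)$ is the sign of this number. Adding
$\pi v^1$ to $\phi$ negates both sines, so we may assume that
\[
\sigma_S(p)\sin\phi_p>0\qquad\text{and}\qquad\sigma_S(r)\sin\phi_r>0.
\]
The rest of $S$ consists of one element from each of $E_2,\dots,E_d$. By adding
multiples of $v^2,\dots,v^d$, we can set $\phi_j=\sigma_S(j)\,\pi/2$ at each of these
elements $j$ without changing $\phi_p$ or $\phi_r$. Then $\sin\phi$ matches $S$, a
contradiction.
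\end{proof}

\subsection{Tropicalization of positively hyperbolic varieties}

We can now prove the theorem.

\begin{theorem}[{\cite[Theorem~4.6]{RVY}}]\label{thm:main}
Let $K$ be $\C$ or the field of Puiseux series $\C\puis$, let $X\subset K^n$ be
positively hyperbolic, and let $V$ be the linear subspace parallel to a maximal face of
$\trop(X)$. Then $V$ has a basis of $0/{\pm1}$ vectors whose supports form a
non-crossing partition of a subset of $[n]$. If $X$ is homogeneous, then $V$ has a basis
of $0/1$ vectors whose supports form a non-crossing partition of $[n]$.
\end{theorem}

\begin{proof}
Let $d=\dim X=\dim V$. For a fixed set $S$, the condition that $a+ib\in X$ and $b$
matches $S$ is a finite system of polynomial equations and inequalities in $(a,b)$ over
$R$. So by \ref{it:tarski}, property \eqref{eq:star} also holds for the points of
$X(\HH)$. Take $\theta$ as in Proposition~\ref{prop:arguments}. Every
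$\phi\in\theta+V$ is the vector of arguments of some $x\in X(\HH)$, and by
\eqref{eq:sine}, any set matched by $\sin\phi$ is matched by $\im(x)$. Hence $\sin\phi$
matches no set of size $d+1$, and Proposition~\ref{prop:affine} gives the first
statement.

If $X$ is homogeneous, then $X(\HH)$ is closed under multiplication by $t^\gamma$ for
$\gamma\in\R$, so $\trop(X)$ is invariant under translation along
$\mathbf1=(1,\dots,1)$. As $\trop(X)$ has dimension $d$, this forces $\mathbf1\in V$.
Our basis vectors have disjoint supports, so these supports cover $[n]$ and each vector
is constant on its support. Changing signs where necessary gives a basis of $0/1$
vectors.
\end{proof}

\begin{remark}
A footnote in \cite{RVY} also allows $K=R[i]$ for any real closed field $R$ with a
nontrivial real valuation compatible with its order. This case follows formally from the
Puiseux case. Let $\Gamma$ be the value group, let
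$W=\val(X\cap(K^*)^n)=\trop(X)\cap\Gamma^n$, and let $U$ be the union of the finitely
many $d$-dimensional subspaces that the theorem permits. There are finitely many faces,
each is closed, and $W$ is dense in each. So the first statement of the theorem is
equivalent to the following: for every $w\in W$ there is a positive $\delta\in\Gamma$
such that $w'-w\in U$ for all $w'\in W$ with $\|w'-w\|_\infty<\delta$. Once $n$, $d$,
and the number and degrees of the equations of $X$ are fixed, this condition and the
hypothesis on $X$ are first-order in the language of ordered valued fields. The theory
of real closed fields with a nontrivial compatible valuation is complete~\cite{CD}, so
the implication passes from $\R\puis$ to $R$. The homogeneous statement follows as
above.
\end{remark}

\section{Questions and future directions}\label{sec:questions}

The proof of Theorem~\ref{thm:main} uses positive hyperbolicity only through
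\eqref{eq:star}, so the theorem holds for every variety of pure dimension $d$ with this
property. For a hypersurface, the only set of size $d+1$ is $[n]$, and \eqref{eq:star}
says exactly that the defining polynomial is stable. This includes polynomials such as
$x_1+x_2+i$, whose zero sets are not positively hyperbolic. Rinc\'on, Vinzant, and Yu
ask for a definition in higher codimension that covers all stable polynomials, and
suggest forbidding only one of each pair of opposite sign patterns \cite[\S7]{RVY}.
Property \eqref{eq:star} is one condition of this kind.

\begin{question}
Which of the operations shown in \cite[\S3]{RVY} to preserve positive hyperbolicity have
analogues for varieties satisfying \eqref{eq:star}?
\end{question}

\end{document}
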